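\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mdframed}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{remark*}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathcal{R}}

\title{A Short Proof of the Phase Transition\\ for Navigation with Unreliable Movements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An agent on the infinite square grid tries to reach her home by following a list of moves that is fixed in advance. Each move is replaced by a random one with probability $p$. Martinsson and Uitto showed that finite expected hitting time is achievable below a threshold $p^*$ and impossible above it. They placed $p^*$ between $0.01139\dots$ and $0.7805\dots$, and lowered the upper end to $0.6554\dots$ by computer.

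We give a short, self-contained proof of this theorem. Each of its two halves follows from the monotonicity of a single quantity. The proof needs no computer and gives the narrower range $0.012\leq p^*\leq 0.51$. One deterministic list of moves works for all $p\leq 0.012$ and all homes, and for every $p<1$ the hitting time can be given a polynomially decaying tail.
\end{abstract}

\section{Introduction}
We consider the following search problem, studied by Martinsson and Uitto~\cite{MU}. An agent starts at the origin of $\Z^2$ and wants to reach a cell $h\neq 0$, her \emph{home}. She is handed an infinite list of instructions, each naming one of the four directions. Occasionally she makes a \emph{mistake} and steps in a random direction, and the later instructions cannot react to this. The question is how frequent the mistakes may be if she is to get home in finite expected time.

\begin{definition}
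A sequence of \emph{instructions} is a nearest-neighbour walk $(x_t)_{t\geq0}$ in $\Z^2$ with $x_0=0$. For $p\in[0,1]$, the associated \emph{guided random walk} $(X_t)_{t\geq 0}$ has independent steps. The step $X_{t+1}-X_t$ equals $x_{t+1}-x_t$ with probability $1-p$, and is otherwise drawn uniformly from $\{(\pm1,0),(0,\pm1)\}$. Unless we say otherwise, $X_0=0$. We write $T=\inf\{t: X_t=h\}$.
\end{definition}

\paragraph{Observations and Notation.}
The mean of a step is $1-p$ times the instruction. Its components along and across the instruction are uncorrelated, with variances
\begin{equation}\label{eq:var}
\sigma_1^2=\frac{p(3-2p)}{2}\qquad\text{and}\qquad\sigma_2^2=\frac p2 .
\end{equation}
We write $|\cdot|$ for the Euclidean norm, $s_+=\max(s,0)$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the usual norms of functions on $\Z^2$.

\paragraph{Contributions and Main Ideas.}
We reprove both theorems of~\cite{MU}. In each, the difficulty is that the law of the agent, given that she is not yet home, is hard to describe. We never condition on this event. Instead we follow the unnormalised distribution $\Pr(X_t=\cdot\,,\,T>t)$ and find a functional of it that cannot increase.

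For the impossibility result, let $S$ be the total mass of this distribution and $Q$ the sum of its squares. We show that $Q/S^3$ cannot increase, and the result then follows from the Cauchy--Schwarz inequality. This replaces the local probability bound, the enumeration of returns and the comparison of time scales used in~\cite{MU}.

\begin{thm}\label{thm:no}
If $p\geq0.51$, then $\E[T]=\infty$ for every sequence of instructions and every home $h\neq0$.
\end{thm}
\begin{proof}
The function $p^2(3-2p)$ increases on $[0,1]$, and at $p=0.51$ it exceeds $0.514>(9/(4\pi))^2$. So $\pi p\sqrt{3-2p}>9/4$, and Proposition~\ref{prop:no} applies.
\end{proof}

For the positive result, the agent repeatedly sweeps sparse rows of a box of side $\Theta(\sqrt t)$, as in~\cite{MU}. The monotone quantity is now a weighted fourth moment. It replaces the modified model and the recursion for conditional exponential moments used there. The sweeps of~\cite{MU} also start at random offsets. We let the agent's own mistakes supply the offset, so our instructions are deterministic.

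\begin{thm}\label{thm:yes}
There is one sequence of instructions for which $\E[T]<\infty$ for every $p\leq0.012$ and every home. Moreover, for each $q\in(0,1)$ there are $\alpha>0$ and a sequence of instructions for which $\Pr(T>t)=O(t^{-\alpha})$ for every $p\leq q$ and every home.
\end{thm}
\begin{proof}
Proposition~\ref{prop:yes} gives the stated tail whenever $0<\alpha<2$ and $\alpha/(2-\alpha)<(1-q)^2/(80q)$. A small enough $\alpha$ always qualifies. For $q=0.012$ we have $(1-q)^2>0.97>80q$, so some $\alpha>1$ qualifies.
\end{proof}

\begin{mdframed}[backgroundcolor=gray!20,topline=false,rightline=false,leftline=false,bottomline=false]
\textbf{The Phase Transition.}
There is a constant $p^*\in[0.012,\,0.51]$ such that, for every home $h\neq0$,
\begin{enumerate}
\item if $p<p^*$, then some sequence of instructions has $\E[T]<\infty$;
\item if $p>p^*$, then every sequence of instructions has $\E[T]=\infty$.
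\end{enumerate}
\end{mdframed}
\begin{proof}
We need two observations from~\cite{MU}, which we prove here. Let $I_h$ be the set of $p$ for which some sequence has $\E[T]<\infty$.

First, let $p<p'\in I_h$, and take a sequence that works for $p'$. Replace each instruction by a uniformly random one, independently with probability $(p'-p)/(1-p)$. Following the new sequence with error probability $p$ reproduces the law of the original walk. Hence some outcome of the replacements has $\E[T]<\infty$, and $p\in I_h$.

Second, let $0<p\in I_h$ and $h'\neq0$. There is a time at which, with positive probability, the agent is at $h-h'$ and has not visited $h$. The instructions after that time show that $p\in I_{h'}$.

So $I_h$ is an interval that starts at $0$ and does not depend on $h$. The two theorems locate its right endpoint $p^*$.
\end{proof}

\subsection{Related Work}
The closest work is~\cite{MU}, and we know of no other proof of its theorems. Besides the sparse sweeps, we take from it the use of a crossing argument to analyse a sweep, the Fourier transform of a step, and the fact that parity lets the agent hit home only at every second step. The exact value of $p^*$, which is asked for there, is not determined here.

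Our other tools are classical. Lemma~\ref{lem:nash} is a discrete form of Nash's inequality, with the usual Fourier proof~\cite{Nash}. Nash inequalities have been related to moments of hitting times, in a time-homogeneous setting, by L\"ocherbach, Loukianova and Loukianov~\cite{LLL}. The potential function in Section~\ref{sec:yes} follows the method of Foster~\cite{Foster}; see~\cite{AIM} for its use in bounding passage-time moments. Lemma~\ref{lem:smooth} uses the standard device of extracting a binomial part from a sum of independent steps; compare~\cite{Mineka}.

Among neighbouring problems, Cohen, Emek, Louidor and Uitto~\cite{Cohen} study when agents with finite memory can explore a grid in finite expected time. Kehagias, Mitsche and Pra{\l}at~\cite{KMP} study the pursuit of an invisible random walker on finite graphs.

\paragraph{Organization.}
Section~\ref{sec:no} proves the proposition behind Theorem~\ref{thm:no}, and Section~\ref{sec:yes} the one behind Theorem~\ref{thm:yes}. The two sections are independent.

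\section{The Impossibility Result}\label{sec:no}
Throughout this section we assume that
\begin{equation}\label{eq:large}
\pi p\sqrt{3-2p}>9/4 .
\end{equation}
The borderline for finite expectation is a surviving mass $S\approx1/t$ spread over about $t$ cells. Its sum of squares is $Q\approx S^2/t\approx S^3$, which suggests comparing $Q$ with $S^3$.

\subsection{Step 1: A Nash Inequality for One Step}

\begin{lemma}\label{lem:nash}
There is $\lambda_0\in(0,1)$ with the following property. If $K$ is the law of one step, $u\colon\Z^2\to[0,\infty)$ is finitely supported, and $0\leq\lambda\leq\lambda_0$, then
\[
\|K*u\|_2^2\leq(1-\lambda)\|u\|_2^2+\tfrac29\lambda^2\|u\|_1^2 .
\]
\end{lemma}
\begin{proof}
By symmetry, let the instruction be east. The Fourier transform of $K$ is
\[
\hat K(\xi,\eta)=(1-p)e^{i\xi}+\tfrac p2(\cos\xi+\cos\eta).
\]
Let $\psi=1-|\hat K|^2\geq0$, a function on the torus $(\mathbb{R}/2\pi\Z)^2$. It vanishes only where the four numbers $e^{\pm i\xi},e^{\pm i\eta}$ coincide, that is, at $(0,0)$ and $(\pi,\pi)$. It is invariant under the shift by $(\pi,\pi)$, and near the origin it equals $(1+o(1))(\sigma_1^2\xi^2+\sigma_2^2\eta^2)$. So, as $s\to0$, the set $\{\psi<s\}$ has area $(2+o(1))\pi s/(\sigma_1\sigma_2)$. Integrating over $0<s<\lambda$ and using~\eqref{eq:var} and~\eqref{eq:large}, we get for small $\lambda$
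\[
\frac1{4\pi^2}\int(\lambda-\psi)_+=\frac{(1+o(1))\,\lambda^2}{2\pi p\sqrt{3-2p}}\leq\tfrac29\lambda^2 .
\]
Now multiply the inequality $|\hat K|^2\leq(1-\lambda)+(\lambda-\psi)_+$ by $|\hat u|^2/(4\pi^2)$ and integrate. Parseval's identity and the bound $|\hat u|\leq\|u\|_1$ give the lemma.
\end{proof}

\subsection{Step 2: A Monotone Quantity}
In this step, the instructions are arbitrary and $X_0$ is uniform on a set of $N\geq4/\lambda_0^2$ cells. These cells differ from $h$, and their coordinate sums have the same parity as that of $h$. Then $T$ can only be even. Put
\[
u_n(x)=\Pr(X_{2n}=x,\ T>2n),\qquad S_n=\|u_n\|_1,\qquad Q_n=\|u_n\|_2^2,\qquad f_n=S_n-S_{n+1}.
\]
Let $v_n$ be the convolution of $u_n$ with the laws of the next two steps. We obtain $u_{n+1}$ from $v_n$ by deleting the mass $v_n(h)=f_n$ at home. Hence
\begin{equation}\label{eq:energy}
Q_{n+1}+f_n^2=\|v_n\|_2^2\leq Q_n .
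\end{equation}

\begin{lemma}\label{lem:mono}
For every $n$ we have $0<Q_n\leq S_n^3/N$.
\end{lemma}
\begin{proof}
This holds for $n=0$. Assume it for $n$, and let $z=f_n/S_n$. By~\eqref{eq:energy}, $z\leq\sqrt{S_n/N}\leq\lambda_0/2$. We may therefore apply Lemma~\ref{lem:nash} twice with $\lambda=3z/2$, which gives
\[
Q_{n+1}+f_n^2=\|v_n\|_2^2\leq(1-\lambda)^2Q_n+\tfrac49\lambda^2S_n^2=(1-\tfrac32z)^2Q_n+f_n^2 .
\]
As $z\leq1/2$, we have $(1-\frac32z)^2\leq(1-z)^3$. Since $S_{n+1}=(1-z)S_n>0$, it follows that $0<Q_{n+1}/S_{n+1}^3\leq Q_n/S_n^3$.
\end{proof}

\subsection{Step 3: Infinite Expected Hitting Time}

\begin{proposition}\label{prop:no}
Under~\eqref{eq:large}, $\E[T]=\infty$ for every sequence of instructions and every $h\neq0$.
\end{proposition}
\begin{proof}
First let $X_0$ be as in Step~2. By~\eqref{eq:energy} and Lemma~\ref{lem:mono}, $\sum_{j\geq n}f_j^2\leq Q_n\leq S_n^3$. So for every integer $k$ with $0\leq k\leq1/(4S_n)$, the Cauchy--Schwarz inequality gives
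\[
S_n-S_{n+k}=\sum_{j=n}^{n+k-1}f_j\leq\sqrt{kS_n^3}\leq S_n/2 .
\]
There are at least $1/(4S_n)$ such integers, so $\sum_{j\geq n}S_j\geq1/8$. This holds for every $n$, and therefore $\E[T]\geq\sum_jS_j=\infty$.

Now let $X_0=0$ and $h=(h_1,h_2)$, where by symmetry $h_1\neq0$. Fix $s\geq4/\lambda_0^2$ with $s\equiv h_1+h_2\pmod2$. With positive probability, the agent stays on the vertical axis and is at any prescribed one of the cells $(0,-s),(0,-s+2),\dots,(0,s)$ at time $s$. If $\E[T]$ were finite, the expected remaining time would be finite from each of these cells. It would then be finite from the uniform distribution on them, contrary to the first part.
\end{proof}

\section{Getting Home}\label{sec:yes}
Fix $q\in(0,1)$ and constants $a,r>0$ with $r<(1-q)a$, to be chosen in Step~3. The instructions depend only on $a$.

\subsection{Step 1: The Instructions}
The first two instructions are east and west. The rest are grouped into \emph{phases}, each of which is a closed walk from the origin. For the phase that starts at time $t$, let
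\[
L=\lceil a\sqrt t\,\rceil\qquad\text{and}\qquad G=\lceil t^{0.3}\rceil .
\]
The phase has two parts.
\begin{enumerate}
\item \emph{Tour.} Visit all cells of $[-t^{1/3},t^{1/3}]^2$ and return to the origin, in $m=\Theta(t^{2/3})$ steps.
\item \emph{Sweep.} Go to $(-L,-L)$ by a shortest path. Traverse the \emph{rows} $[-L,L]\times\{-L+iG\}$, for $0\leq i\leq2L/G$, alternately eastwards and westwards, with $G$ steps north between consecutive rows. Return to the origin by a shortest path.
\end{enumerate}
The rows take up almost all of the time, so the length of the phase is
\begin{equation}\label{eq:length}
\ell=(4+o(1))\,a^2t/G=\Theta(t^{0.7}).
\end{equation}
If $p=0$, some tour finds home and $T$ is a finite constant. From now on we fix $p\in(0,q]$ and $h$. Asymptotic notation refers to $t\to\infty$. It may depend on all fixed parameters, but it is uniform in the position of the agent.

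\subsection{Step 2: A Single Phase}

\begin{proposition}\label{prop:hit}
Let a phase start at time $t$ with the agent at $y$, where $|y|\leq r\sqrt t$. Then she visits home during the phase with probability at least $(1-o(1))/G$.
\end{proposition}

Let $W=h-X_{t+m}$ be the position of home relative to the agent after the tour, and let $g$ be its law. Let $Z_s=X_{t+m+s}-X_{t+m}$ be her displacement after $s$ steps of the sweep, and let $\R$ be the set of values it takes during the sweep. Then $W$ and $\R$ are independent, and she visits home if $W\in\R$.

Fix $r'$ with $r<r'<(1-q)a$, and put $\Lambda=\{w\in\Z^2:|w|\leq r'\sqrt t\}$ and $d=(1,1)$. We show that, in the direction $d$, the set $\R$ has gaps of length at most $G$ and the law $g$ is nearly flat on that scale. Working along diagonals avoids all questions of parity.

\begin{lemma}\label{lem:dense}
With probability $1-o(1)$, every $w\in\Lambda$ has $w+kd\in\R$ for some integer $0\leq k<G$.
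\end{lemma}
\begin{proof}
By Hoeffding's inequality~\cite{Hoeffding}, a sum of $n$ independent variables in $[-1,1]$ deviates from its mean by more than $x\sqrt n$ with probability at most $2e^{-x^2/2}$. A union bound shows that, with probability $1-o(1)$, both coordinates of $Z_{s'}-Z_s$ are within $\sqrt{s'-s}\,\ln t$ of their means for all $s<s'$. Assume this. The deviations are then $o(t^{0.4})$ throughout the sweep, and $o(G)$ over any $O(\sqrt t)$ consecutive steps.

Fix $w=(w_1,w_2)\in\Lambda$. The mean height of $Z=(Z^1,Z^2)$ is constant along a row and grows by $(1-p)G$ from one row to the next. Consider the rows whose mean height is within $t^{0.4}$ of $w_2$. As $r'<(1-p)a$, the first and the last of them have mean heights $w_2-t^{0.4}+O(G)$ and $w_2+t^{0.4}+O(G)$.

Along each of these rows, $Z^1$ travels between $\pm(1-p+o(1))a\sqrt t$ while $Z^2=w_2+o(\sqrt t)$. So the integer $(Z^1-w_1)-(Z^2-w_2)$ changes sign. It moves by $\pm1$ in every step, so it vanishes at some time. Thus, in the $i$th of these rows, $Z$ visits a cell $w+k_id$, and $w_2+k_i$ is its height at that time.

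By the deviation bounds, the first $k_i$ is negative, the last is positive, and
\[
k_{i+1}-k_i\leq(1-p)G+o(G)\leq G .
\]
Hence the first non-negative $k_i$ is less than $G$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $D(w)=(g(w)-g(w+d))_+$. Then $\|D\|_1=O(t^{-1/3})$.
\end{lemma}
\begin{proof}
A mistaken step has the form $\frac12\omega(1,1)+\frac12\omega'(1,-1)$, where $\omega,\omega'$ are independent uniform signs. Condition on the times of the mistakes in the tour, say $M$ of them, and on their signs $\omega'$. Then $W$ is a fixed vector plus $Bd$, where $B\sim\operatorname{Bin}(M,1/2)$. The binomial law is unimodal, so the sum of its decreases equals its largest atom, which is $O((M+1)^{-1/2})$.

Since $\|D\|_1$ is a convex function of $g$, we may average over the conditioning. By Chebyshev's inequality, $M\geq pm/2$ except with probability $O(1/m)$. Hence $\|D\|_1=O(m^{-1/2})$.
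\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hit}]
The vector $W$ has mean $h-y$, and its coordinates have variance $O(m)=o(t)$. So $g(\Lambda)=1-o(1)$. Fix an outcome of $\R$ as in Lemma~\ref{lem:dense}. For $w\in\Lambda$, telescoping from $w$ to the cell $w+kd\in\R$ gives
\[
g(w)\leq\sum_{j=0}^{G-1}\bigl(g\one_{\R}+D\bigr)(w+jd).
\]
Summing over $w\in\Lambda$, we get $g(\Lambda)\leq G\,(g(\R)+\|D\|_1)$. By Lemma~\ref{lem:smooth}, $G\|D\|_1=o(1)$. Therefore $g(\R)\geq(1-o(1))/G$, and it remains to average over $\R$.
\end{proof}

\subsection{Step 3: A Potential Function}

\begin{proposition}\label{prop:yes}
Let $0<\alpha<2$ satisfy $\alpha/(2-\alpha)<(1-q)^2/(80q)$. Then $a$ can be chosen, depending only on $q$ and $\alpha$, so that $\Pr(T>t)=O(t^{-\alpha})$ for every $p\leq q$ and every home.
\end{proposition}
\begin{proof}
Put $c=10q/(2-\alpha)$, and define $b>0$ by $\alpha b=\frac34(2-\alpha)c^2$. The hypothesis is exactly what is needed to choose $a$ and $r$ with
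\begin{equation}\label{eq:choice}
\tfrac32c<r^2<(1-q)^2a^2\qquad\text{and}\qquad\frac1{4a^2}>\frac{4\alpha}3 .
\end{equation}
Our potential is
\[
\Phi_t(y)=t^{\alpha-2}|y|^4+bt^\alpha=t^\alpha(\rho^2+b),\qquad\text{where }\rho=|y|^2/t .
\]
Consider a phase that starts at time $t$ with the agent at $y$. Let $\Delta$ be her displacement over the phase, and let $A$ be the event that she avoids home during it. We claim that, for large $t$ and all $y$,
\begin{equation}\label{eq:super}
\E[\Phi_{t+\ell}(y+\Delta)\one_A]\leq\Phi_t(y).
\end{equation}

The instructions form a closed walk, so $\E[\Delta]=0$. By~\eqref{eq:var}, we have $\E|\Delta|^2\leq2q\ell$ and $\E(y\cdot\Delta)^2\leq\frac32q\ell|y|^2$. As the steps are independent and bounded, $\E|\Delta|^4=O(\ell^2)$. Expanding $(|y|^2+2y\cdot\Delta+|\Delta|^2)^2$ therefore gives
\begin{equation}\label{eq:fourth}
\E|y+\Delta|^4\leq|y|^4+10q\ell|y|^2+O(|y|\ell^{3/2}+\ell^2).
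\end{equation}
Let $\eps=\ell/t=o(1)$. If $\rho\leq r^2$, then Proposition~\ref{prop:hit} and~\eqref{eq:length} show that $A$ fails with probability at least $(1-o(1))\eps/(4a^2)$. Also, $\Phi_{t+\ell}\geq bt^\alpha$ everywhere. Combining these facts with~\eqref{eq:fourth} and $t+\ell=(1+\eps)t$, we obtain
\begin{equation}\label{eq:drift}
\frac{\E[\Phi_{t+\ell}(y+\Delta)\one_A]-\Phi_t(y)}{\eps t^\alpha}
\leq P(\rho)-\frac b{4a^2}\one_{\{\rho\leq r^2\}}+o(1+\rho^2),
\end{equation}
where
\[
P(\rho)=-(2-\alpha)\rho^2+10q\rho+\alpha b=-(2-\alpha)(\rho-\tfrac32c)(\rho+\tfrac12c).
\]
The maximum of $P$ is $(2-\alpha)c^2=\frac43\alpha b$, which is less than $b/(4a^2)$ by~\eqref{eq:choice}. For $\rho>r^2$, again by~\eqref{eq:choice}, $P(\rho)$ is at most a negative constant times $1+\rho^2$. So for large $t$ the right-hand side of~\eqref{eq:drift} is negative for all $\rho\geq 0$. This proves~\eqref{eq:super}.

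Let $t_1<t_2<\cdots$ be the starting times of the phases. By~\eqref{eq:super} and the Markov property, the finite numbers $\E[\Phi_{t_i}(X_{t_i})\one_{\{T>t_i\}}]$ are eventually non-increasing, and hence bounded. They are at least $bt_i^\alpha\,\Pr(T>t_i)$. Since $t_{i+1}/t_i\to1$, we conclude that $\Pr(T>t)=O(t^{-\alpha})$.
\end{proof}

\begin{remark*}
For small $q$, higher powers give a tail exponent of order $1/\sqrt q$, the order noted in~\cite{MU}. Let $k\geq2$ be an integer with $48qk^2\leq(1-q)^2$. Take $\alpha=k/2$, $c=2q(3k-1)$ and $\Phi_t(y)=t^\alpha(\rho^k+c^k)$. Choose $a,r$ with $2c<r^2<(1-q)^2a^2$ and $4a^2k<1$. In the expansion of $\E|y+\Delta|^{2k}$, the second-order term is at most $k(3k-1)q\ell|y|^{2k-2}$, and the term of order $j\geq3$ is $O(|y|^{2k-j}\ell^{j/2})$. The right-hand side of~\eqref{eq:drift} thus becomes
\[
\alpha\rho^{k-1}(c-\rho)+\alpha c^k-\frac{c^k}{4a^2}\one_{\{\rho\leq r^2\}}+o(1+\rho^k).
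\]
Apart from the error term, this is at most $(k-1/(4a^2))c^k<0$ for $\rho\leq r^2$, and at most $-\alpha\rho^k/4$ otherwise. Hence $\Pr(T>t)=O(t^{-k/2})$.
\end{remark*}

\end{document}
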